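\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\trace}{trace}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gkd}{\mathcal{G}_{k,d}}
\newcommand{\Ho}{\mathscr{H}_0}

\begin{document}

\title{Equidistant subspaces in the Fubini--Study metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many $k$-dimensional subspaces of $\R^d$ can be pairwise equidistant in the Fubini--Study metric, a problem raised by Balla and Sudakov. Their upper bound is quadratic in $\binom dk$. We prove that the maximum lies between $\binom dk$ and $(d+2)\binom dk$. This determines its logarithm asymptotically whenever $k$ and $d-k$ tend to infinity, and for fixed $k$ it lowers the exponent of $d$ from $2k$ to $k+1$. For $d\geq16$ we obtain the bound $1+\frac{d+2}{2}\big(\binom dk-1\big)$, which is Gerzon's bound when $k=1$. For every prescribed distance below $\pi/2$, we show that the maximum has the exact order $k(d-k)$, uniformly in $k$ and $d$.
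\end{abstract}

\maketitle

\section{Introduction}

A set of lines in $\R^d$ is equiangular if any two of them meet at the same angle. By Gerzon's bound \cite{LS} there are at most $d(d+1)/2$ such lines, and this order is attained \cite{dC}. If the angle is prescribed, the maximum is only linear in $d$, as Bukh proved \cite{Bukh}. See \cite{Balla,BDKS,GL,GY,JTYZZ} for sharper results.

Balla and Sudakov \cite{BS} studied the same question for $k$-dimensional subspaces and several notions of distance. We consider the Fubini--Study distance, whose cosine is the product of the cosines of the $k$ principal angles. For $0\leq\lambda<1$, let $N_\lambda(k,d)$ be the largest number of $k$-dimensional subspaces of $\R^d$ for which this product equals $\lambda$ for every pair. Put $N(k,d)=\max_\lambda N_\lambda(k,d)$.

The Pl\"ucker embedding turns such subspaces into equiangular lines in dimension $D:=\binom dk$. This gives the bound
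\begin{equation}\label{eq:old}
N(k,d)\leq \frac{D(D+1)}{2}
\end{equation}
of \cite{BS}, where the correct order of magnitude is posed as an open problem. We are not aware of any later improvement of the order in \eqref{eq:old}.

Two questions arise. Can $N(k,d)$ be quadratic in $D$, as it is for lines? And for a prescribed distance, is the answer governed by $D$, or by the much smaller dimension $k(d-k)$ of the Grassmannian? We answer both.

\smallskip
\noindent
\textbf{Arbitrary distance:}
Theorem \ref{th:absolute} shows that, for all $1\leq k\leq d-1$,
\begin{equation*}
D\leq N(k,d)\leq (d+2)D .
\end{equation*}
Hence \eqref{eq:old} has the wrong order for every fixed $k\geq2$. Moreover, $N(k,d)=D^{1+o(1)}$ whenever $\min(k,d-k)\to\infty$. For instance, $N(k,2k)=4^{k+O(\log k)}$, while \eqref{eq:old} allows $16^{k-o(k)}$.

For $d\geq16$ we prove the sharper bound
\begin{equation}\label{eq:gerzon}
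N(k,d)\leq 1+\frac{d+2}{2}(D-1).
\end{equation}
Equidistant subspaces that form a tight fusion frame obey this bound in every dimension. If they attain it, then they form a cubature of strength $4$. Sixteen planes in $\R^4$ give an example with $k>1$.

These results fall short of a full solution when $k\geq2$ is fixed and $d\to\infty$. In that regime the order lies between $d^k$ and $d^{k+1}$, and we do not close this gap. For $k=1$ the upper bound has the correct order.

\smallskip
\noindent
\textbf{Prescribed distance:}
Here we determine the order of magnitude completely. For all $0<\lambda<1$ and all $k,d$, Theorem \ref{th:relative} gives
\begin{equation*}
k(d-k)\leq N_\lambda(k,d)\leq 1+\frac{1+\lambda}{\lambda^2}\cdot\frac{d+2}{d}\cdot k(d-k).
\end{equation*}
Thus Bukh's linear bound holds for subspaces of every fixed dimension. Applying the results of \cite{BDKS,Bukh,JTYZZ} to the Pl\"ucker lines yields only $O_\lambda(D)$, which is of order $d^k$. For $k=1$, bounds of order $d/\lambda^2$ with better constants are due to Glazyrin and Yu \cite{GY} and Balla \cite{Balla}.

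\smallskip
\noindent
\textbf{Complex case:}
The same arguments apply to subspaces of $\C^d$, that is, to equiangular Slater determinants. Only one constant changes.

\bigskip

Our starting point is that the projectors onto equiangular lines form a regular simplex, so that Bessel's inequality applies to them. Using orthogonal projections in the space of matrices to bound equiangular lines is the method of Balla \cite{Balla}. What we add is a choice of test matrices that detects the decomposability of Pl\"ucker vectors. We use the operators induced on the exterior power by symmetric $d\times d$ matrices, and their symmetrized products with the frame operator of the configuration.

\smallskip
\noindent
\textbf{Outline:}
Section \ref{sec:prelim} fixes the notation and collects the tools. Tight fusion frames are treated in Section \ref{sec:tight} and prescribed distances in Section \ref{sec:relative}. Section \ref{sec:absolute} combines the two estimates to bound $N(k,d)$. Examples, including the lower bounds, are given in Section \ref{sec:examples}, and complex subspaces are considered in Section \ref{sec:complex}.

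\section{Pl\"ucker vectors, induced operators, and Bessel's inequality}\label{sec:prelim}

\subsection{Pl\"ucker vectors and fusion frames}
Let $1\leq k\leq d-1$, and let $\Gkd$ be the set of $k$-dimensional subspaces of $\R^d$. Operators always carry the inner product $\langle A,B\rangle=\trace(A^*B)$ and the associated Frobenius norm. We use the constants
\begin{equation*}
D=\binom dk,\qquad \kappa=\frac{k(d-k)}{d}\leq\frac d4,\qquad h=\frac{d+2}{2}.
\end{equation*}
Let $\Ho$ be the space of symmetric $d\times d$ matrices of trace zero. If $P_V$ is the orthogonal projector onto $V\in\Gkd$, then
\begin{equation*}
p_V:=P_V-\tfrac kd I\in\Ho,\qquad \|p_V\|^2=\kappa .
\end{equation*}

The exterior product of an orthonormal basis of $V$ is a unit vector $\omega_V\in\Lambda^k\R^d$, determined up to sign. We put $Q_V=\omega_V\omega_V^*$. If $\theta_1,\ldots,\theta_k$ are the principal angles between $V$ and $W$, then
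\begin{equation*}
\langle Q_V,Q_W\rangle=\prod_{\ell=1}^k\cos^2\theta_\ell,\qquad
\kappa-\langle p_V,p_W\rangle=\sum_{\ell=1}^k\sin^2\theta_\ell .
\end{equation*}
The second quantity is the squared chordal distance of \cite{CHS}. Since $\prod_\ell(1-s_\ell)\geq1-\sum_\ell s_\ell$ for $s_\ell\in[0,1]$, we have
\begin{equation}\label{eq:chordal}
\kappa-\langle p_V,p_W\rangle\geq 1-\langle Q_V,Q_W\rangle .
\end{equation}

A collection $\{V_j\}_{j=1}^n\subset\Gkd$ is called
\begin{itemize}
\item \emph{$\lambda$-equidistant} if $\langle Q_{V_i},Q_{V_j}\rangle=\lambda^2$ for all $i\neq j$;
\item a \emph{tight fusion frame} if $\sum_j p_{V_j}=0$;
\item a \emph{cubature of strength $4$} with equal weights, or a $4$-design \cite{BCN}, if every polynomial of degree at most two in the entries of $P_V$ has the same average over $\{V_j\}_{j=1}^n$ as over $\Gkd$ with its invariant probability measure.
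\end{itemize}

\subsection{Induced operators}
Each $M\in\Ho$ induces a symmetric operator $\widehat M$ on $\Lambda^k\R^d$ by
\begin{equation*}
\widehat M(x_1\wedge\cdots\wedge x_k)=\sum_{\ell=1}^k x_1\wedge\cdots\wedge Mx_\ell\wedge\cdots\wedge x_k .
\end{equation*}
Let $\Phi$ be the adjoint of $M\mapsto\widehat M$. It sends a symmetric operator $R$ on $\Lambda^k\R^d$ to the matrix $\Phi(R)\in\Ho$ satisfying
\begin{equation*}
\langle\Phi(R),M\rangle=\langle R,\widehat M\rangle\quad\text{for all }M\in\Ho .
\end{equation*}
The following facts are standard. Part (d) expresses Coleman's constraint on one-particle density matrices \cite{Coleman}. Proofs are included in Appendix \ref{app:induced}.

\begin{lemma}\label{lemma:induced}
Let $V\in\Gkd$ and $M\in\Ho$, and let $\{M_a\}_a$ be an orthonormal basis of $\Ho$.
\begin{itemize}
\item[\textnormal{(a)}] $\Phi(Q_V)=p_V$ and $\widehat{p_V}\,\omega_V=\kappa\,\omega_V$.
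\item[\textnormal{(b)}] $\Phi(I)=0$ and $\|\widehat M\|^2=\frac{\kappa D}{d-1}\|M\|^2$.
\item[\textnormal{(c)}] $\sum_a\widehat M_a^{\,2}=\kappa hI$.
\item[\textnormal{(d)}] If $R\succeq0$, then $\langle\Phi(R),M\rangle\leq\trace(R)\max_{W\in\Gkd}\langle p_W,M\rangle$. In particular, $\|\Phi(R)\|\leq\sqrt\kappa\,\trace(R)$.
\end{itemize}
\end{lemma}

\subsection{Bessel's inequality}
In the proofs of the upper bounds, $\{V_j\}_{j=1}^n$ is a $\lambda$-equidistant collection with $n\geq2$ and $0\leq\lambda<1$. We write $\omega_j,Q_j,p_j$ for $\omega_{V_j},Q_{V_j},p_{V_j}$, and we define
\begin{equation*}
\rho=\frac1n\sum_{j=1}^nQ_j,\qquad
\sigma=\trace(\rho^2),\qquad
\bar p=\frac1n\sum_{j=1}^np_j=\Phi(\rho),\qquad
y=\frac{\|\bar p\|}{\sqrt\kappa}.
\end{equation*}
The subspaces are distinct, so $0\leq y<1$. They form a tight fusion frame exactly when $y=0$. Equidistance gives, for every $j$,
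\begin{equation}\label{eq:sigma}
\langle Q_j,\rho\rangle=\sigma=\lambda^2+\frac{1-\lambda^2}{n},\qquad
1-\sigma=\frac{n-1}{n}(1-\lambda^2).
\end{equation}

\begin{lemma}\label{lemma:bessel}
Every symmetric operator $Z$ on $\Lambda^k\R^d$ satisfies
\begin{equation*}
\frac{n-1}{n}\sum_{j=1}^n\langle Z,Q_j-\rho\rangle^2\leq(1-\sigma)\|Z\|^2 .
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:sigma}, the Gram matrix of $\{Q_j-\rho\}_{j=1}^n$ is $(1-\lambda^2)(I-\frac1nJ)$, where $J$ is the all-ones matrix. Its largest eigenvalue is $1-\lambda^2$, so $\sum_j\langle Z,Q_j-\rho\rangle^2\leq(1-\lambda^2)\|Z\|^2$. Multiply by $\frac{n-1}{n}$ and use \eqref{eq:sigma} again.
\end{proof}

The next lemma shows that a lack of tightness forces $\sigma$ to grow.

\begin{lemma}\label{lemma:purity}
We have $\sigma D\geq1+(d-1)y^2$. In particular, $(1-\sigma)D\leq D-1$.
\end{lemma}
\begin{proof}
The operator $E=\rho-\frac1DI$ satisfies $\|E\|^2=\sigma-\frac1D$ and $\Phi(E)=\bar p$. By Lemma \ref{lemma:induced}(b), the map $M\mapsto\widehat M$ has squared operator norm $\kappa D/(d-1)$, and so does its adjoint. Hence
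\begin{equation*}
\kappa y^2=\|\Phi(E)\|^2\leq\frac{\kappa D}{d-1}\Big(\sigma-\frac1D\Big).\qedhere
\end{equation*}
\end{proof}

\section{Equidistant subspaces in the case of a tight fusion frame}\label{sec:tight}

We first apply Lemma \ref{lemma:bessel} to the induced operators themselves.

\begin{proposition}\label{prop:tight}
Every $\lambda$-equidistant collection satisfies
\begin{equation}\label{eq:first}
(n-1)(1-y^2)\leq(1-\sigma)hD .
\end{equation}
If it is a tight fusion frame, then $n\leq1+h(D-1)$, and equality implies that it is a cubature of strength $4$.
\end{proposition}
\begin{proof}
Let $\{M_a\}_a$ be an orthonormal basis of $\Ho$. Lemma \ref{lemma:induced}(a) gives $\langle\widehat M_a,Q_j-\rho\rangle=\langle M_a,p_j-\bar p\rangle$. We apply Lemma \ref{lemma:bessel} to each $\widehat M_a$ and sum over $a$. By Lemma \ref{lemma:induced}(c),
\begin{equation*}
\frac{n-1}{n}\sum_{j=1}^n\|p_j-\bar p\|^2\leq(1-\sigma)\sum_a\trace(\widehat M_a^{\,2})=(1-\sigma)\kappa hD .
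\end{equation*}
Since
\begin{equation}\label{eq:varp}
\frac1n\sum_{j=1}^n\|p_j-\bar p\|^2=\kappa(1-y^2),
\end{equation}
this is \eqref{eq:first}. If $y=0$, then Lemma \ref{lemma:purity} yields $n-1\leq h(D-1)$.

Suppose now that $y=0$ and $n-1=h(D-1)$. Then Lemma \ref{lemma:bessel} is an equality for each $\widehat M_a$. The basis was arbitrary, so there is a constant $c$ with
\begin{equation*}
\frac1n\sum_{j=1}^n\langle M,p_j\rangle^2=c\|M\|^2\quad\text{for all }M\in\Ho .
\end{equation*}
Together with $\bar p=0$, this shows that averaging over $\{V_j\}_{j=1}^n$ is an orthogonally invariant functional on the polynomials of degree at most two in $p_V$. Integrating over the orthogonal group shows that it agrees with the invariant average over $\Gkd$.
\end{proof}

\begin{remark}\label{remark:lines}
For $k=1$ and $k=d-1$ we have $D=d$, and Lemma \ref{lemma:purity} reads $(1-\sigma)D\leq(d-1)(1-y^2)$. Then \eqref{eq:first} gives
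\begin{equation*}
n\leq1+h(d-1)=\tfrac12d(d+1)
\end{equation*}
without any tightness assumption, which is Gerzon's bound. For other $k$ this cancellation of $1-y^2$ is not available, and we need a second estimate.
\end{remark}

\section{Equidistant subspaces at a prescribed distance}\label{sec:relative}

The factor $D$ in \eqref{eq:first} appears because the operators $\widehat M_a$ act on all of $\Lambda^k\R^d$. Multiplying them by $\rho$ replaces $D$ with $1/\sigma$. In a first step we derive the resulting inequality, which contains a new variance. In a second step we bound this variance from below.

\subsection{Step 1: test operators adapted to the configuration}
Define matrices in $\Ho$ by
\begin{equation*}
t_j=\Phi\Big(\frac{\rho Q_j+Q_j\rho}{2\sigma}\Big),\qquad
\bar t=\frac1n\sum_{j=1}^nt_j=\Phi\Big(\frac{\rho^2}{\sigma}\Big),
\end{equation*}
and let
\begin{equation*}
w=\frac1n\sum_{j=1}^n\|t_j-\bar t\,\|^2 .
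\end{equation*}

\begin{lemma}\label{lemma:adapted}
We have $\langle t_j,p_j\rangle=\kappa$ for every $j$, and
\begin{equation}\label{eq:second}
(n-1)\,\sigma w\leq(1-\sigma)\kappa h .
\end{equation}
\end{lemma}
\begin{proof}
For $M\in\Ho$, put $Z_M=\frac1{2\sigma}(\rho\widehat M+\widehat M\rho)$. Cyclicity of the trace gives
\begin{equation}\label{eq:tj}
\langle t_j,M\rangle=\langle Z_M,Q_j\rangle=\frac1\sigma\langle\rho\,\omega_j,\widehat M\omega_j\rangle .
\end{equation}
Take $M=p_j$. By Lemma \ref{lemma:induced}(a) and \eqref{eq:sigma},
\begin{equation*}
\langle t_j,p_j\rangle=\frac\kappa\sigma\langle\rho\,\omega_j,\omega_j\rangle=\kappa .
\end{equation*}

Next, $\|Z_M\|\leq\|\widehat M\rho\|/\sigma$. For an orthonormal basis $\{M_a\}_a$ of $\Ho$, Lemma \ref{lemma:induced}(c) therefore yields
\begin{equation*}
\sum_a\|Z_{M_a}\|^2\leq\frac1{\sigma^2}\sum_a\trace(\rho\,\widehat M_a^{\,2}\rho)=\frac{\kappa h}{\sigma}.
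\end{equation*}
By \eqref{eq:tj}, we have $\langle Z_{M_a},Q_j-\rho\rangle=\langle M_a,t_j-\bar t\,\rangle$. Applying Lemma \ref{lemma:bessel} to each $Z_{M_a}$ and summing over $a$ proves \eqref{eq:second}.
\end{proof}

\subsection{Step 2: lower bounds on the variance}
The identity $\langle t_j,p_j\rangle=\kappa$ prevents the $t_j$ from being nearly equal. We record three forms of this fact. The third is used in this section, and the other two in the next.

\begin{lemma}\label{lemma:variance}
The variance $w$ satisfies
\begin{equation*}
\textnormal{(a)}\quad w\geq\kappa-\|\bar t\,\|^2,\qquad
\textnormal{(b)}\quad w\geq\kappa\,\frac{1-y}{1+y},\qquad
\textnormal{(c)}\quad w\geq\frac{1-\sqrt\sigma}{2}.
\end{equation*}
\end{lemma}
\begin{proof}
From $\langle t_j,p_j\rangle=\kappa=\|p_j\|^2$ we get $\|t_j\|^2\geq\kappa$. Since $w=\frac1n\sum_j\|t_j\|^2-\|\bar t\,\|^2$, this proves (a).

Choose $W\in\Gkd$ maximizing $\langle p_W,\bar p\rangle$, and put $\eta=\kappa-\langle p_W,\bar p\rangle$. The Cauchy--Schwarz inequality gives
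\begin{equation}\label{eq:eta}
\eta\geq\kappa(1-y)>0 .
\end{equation}
The operator $\rho^2/\sigma$ is positive semidefinite and has trace one. Hence $\langle\bar t,\bar p\rangle\leq\langle p_W,\bar p\rangle$ by Lemma \ref{lemma:induced}(d), and
\begin{equation*}
\frac1n\sum_{j=1}^n\langle t_j-\bar t,\,p_j-\bar p\rangle=\kappa-\langle\bar t,\bar p\rangle\geq\eta .
\end{equation*}
By Cauchy--Schwarz and \eqref{eq:varp}, the square of the left-hand side is at most $w\kappa(1-y^2)$. Using \eqref{eq:eta}, we obtain
\begin{equation}\label{eq:weta}
w\geq\frac{\eta^2}{\kappa(1-y^2)}\geq\frac{\eta}{1+y}.
\end{equation}
Another application of \eqref{eq:eta} proves (b).

Finally, we average \eqref{eq:chordal} over $V=V_1,\ldots,V_n$ and find
\begin{equation*}
\eta\geq1-\langle\rho,Q_W\rangle\geq1-\|\rho\|=1-\sqrt\sigma .
\end{equation*}
Since $1+y\leq2$, inequality \eqref{eq:weta} now gives (c).
\end{proof}

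The two steps determine the order of $N_\lambda(k,d)$.

\begin{theorem}\label{th:relative}
For $0<\lambda<1$ and $1\leq k\leq d-1$,
\begin{equation*}
k(d-k)\leq N_\lambda(k,d)\leq1+\frac{1+\lambda}{\lambda^2}\cdot\frac{d+2}{d}\cdot k(d-k).
\end{equation*}
\end{theorem}
\begin{proof}
We insert Lemma \ref{lemma:variance}(c) into \eqref{eq:second} and divide by $1-\sqrt\sigma>0$. This gives
\begin{equation}\label{eq:relative}
(n-1)\,\sigma\leq2\kappa h\,(1+\sqrt\sigma),
\end{equation}
which is also valid for $\lambda=0$. By \eqref{eq:sigma} we have $\sqrt\sigma\geq\lambda$. The function $s\mapsto(1+s)/s^2$ decreases on $(0,\infty)$, and $2\kappa h=\frac{d+2}{d}k(d-k)$. The upper bound follows. The lower bound is constructed in Section \ref{sec:lower}.
\end{proof}

\section{Removing the tightness assumption}\label{sec:absolute}

Estimate \eqref{eq:first} is strong when $y$ is small. When $y$ is large, Lemma \ref{lemma:purity} makes $\sigma$ large, and the estimates of Section \ref{sec:relative} take over.

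\begin{theorem}\label{th:absolute}
For all $1\leq k\leq d-1$,
\begin{equation}\label{eq:all}
\binom dk\leq N(k,d)\leq(d+2)\binom dk .
\end{equation}
If $d\geq16$, then
\begin{equation}\label{eq:sharp}
N(k,d)\leq1+\frac{d+2}{2}\Big(\binom dk-1\Big).
\end{equation}
\end{theorem}

\subsection{The bound in all dimensions}
\begin{proof}[Proof of \eqref{eq:all}]
The $D$ coordinate subspaces have orthonormal Pl\"ucker vectors, so they are $0$-equidistant. This gives the lower bound.

If $y^2\leq\frac12$, then \eqref{eq:first} and Lemma \ref{lemma:purity} give $n-1\leq2h(D-1)$. If $y^2>\frac12$, then Lemma \ref{lemma:purity} gives $\sigma>\frac{d+1}{2D}$. Using \eqref{eq:relative} and $4\kappa\leq d$, we obtain
\begin{equation*}
n-1\leq\frac{4\kappa h}{\sigma}\leq2hD\,\frac{d}{d+1}\leq2hD-1 .
\end{equation*}
In both cases $n\leq2hD=(d+2)D$.
\end{proof}

\subsection{The refined bound}
\begin{proof}[Proof of \eqref{eq:sharp}]
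By Remark \ref{remark:lines} we may assume $2\leq k\leq d-2$, so that $D\geq\binom d2\geq120$. Suppose that $n-1>h(D-1)$.

We first show that $y<\frac56$. Inequality \eqref{eq:relative} gives
\begin{equation}\label{eq:small}
\sigma(D-1)<2\kappa(1+\sqrt\sigma)\leq\frac d2(1+\sqrt\sigma).
\end{equation}
Since $\sigma\leq1$ and $d\geq16$, it follows that
\begin{equation*}
\sigma<\frac{d}{D-1}\leq\frac{2d}{(d-2)(d+1)}\leq\frac{16}{119}<0.37^2 .
\end{equation*}
Inserting this into \eqref{eq:small} yields
\begin{equation*}
\sigma D<\frac{120}{119}\cdot\frac{1.37}{2}\,d<\frac{25}{36}\,d .
\end{equation*}
By Lemma \ref{lemma:purity}, $(d-1)y^2<\frac{25}{36}d-1<\frac{25}{36}(d-1)$. Hence $y<\frac56$.

Next, \eqref{eq:second} and Lemma \ref{lemma:purity} give $(n-1)\sigma Dw\leq\kappa h(D-1)$. We therefore reach a contradiction once we prove
\begin{equation}\label{eq:goal}
\sigma Dw\geq\kappa .
\end{equation}

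Suppose that $\frac16\leq y<\frac56$. Then $(d-1)y(1-y)\geq15\cdot\frac5{36}>2$, and so
\begin{equation*}
\big(1+(d-1)y^2\big)(1-y)\geq1+y .
\end{equation*}
Lemma \ref{lemma:purity} and Lemma \ref{lemma:variance}(b) now give \eqref{eq:goal}.

Suppose that $y<\frac16$. Put $x=\sigma D-1$, so that $x\geq15y^2$ by Lemma \ref{lemma:purity}. With $E=\rho-\frac1DI$, we have
\begin{equation*}
\rho^2=\frac1{D^2}I+\frac2DE+E^2 .
\end{equation*}
Here $\Phi(I)=0$ and $\Phi(E)=\bar p$, while $E^2$ is positive semidefinite with trace $x/D$. Lemma \ref{lemma:induced}(d) yields
\begin{equation*}
\|\bar t\,\|=\frac{\|\Phi(\rho^2)\|}{\sigma}\leq\sqrt\kappa\,\frac{2y+x}{1+x}.
\end{equation*}
By Lemma \ref{lemma:variance}(a),
\begin{equation*}
\frac{\sigma Dw}{\kappa}\geq\frac{(1+x)^2-(2y+x)^2}{1+x}=1+\frac{x(1-4y)-4y^2}{1+x}.
\end{equation*}
Since $x(1-4y)\geq x/3\geq5y^2$, the right-hand side is at least $1$. This proves \eqref{eq:goal}.
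\end{proof}

\subsection{Asymptotics}
\begin{corollary}
If $\min(k,d-k)\to\infty$, then $\log N(k,d)=(1+o(1))\log\binom dk$. In particular, for fixed $0<\beta<1$,
\begin{equation*}
\lim_{d\to\infty}N(\lfloor\beta d\rfloor,d)^{1/d}=\beta^{-\beta}(1-\beta)^{-(1-\beta)} .
\end{equation*}
\end{corollary}
\begin{proof}
Let $r=\min(k,d-k)$. Then $\log D\geq r\log(d/r)$ and $d/r\geq2$. Since $d+2\leq2d$,
\begin{equation*}
\frac{\log(d+2)}{\log D}\leq\frac{\log(2r)+\log(d/r)}{r\log(d/r)}\leq\frac{1+\log_2(2r)}{r}\longrightarrow0 .
\end{equation*}
The first claim follows from \eqref{eq:all}, and the second from Stirling's formula.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Subspaces at any prescribed distance}\label{sec:lower}
Let $e_1,\ldots,e_k,f_1,\ldots,f_{d-k}$ be an orthonormal basis of $\R^d$. Put $\xi_0=e_1\wedge\cdots\wedge e_k$, and let $\xi_{ab}$ be obtained from $\xi_0$ by replacing the factor $e_a$ with $f_b$. These $1+k(d-k)$ vectors are orthonormal.

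Let $V_{ab}$ be spanned by $\sqrt\lambda\,e_a+\sqrt{1-\lambda}\,f_b$ and the vectors $e_\ell$ with $\ell\neq a$. Its Pl\"ucker vector is
\begin{equation*}
\sqrt\lambda\,\xi_0+\sqrt{1-\lambda}\,\xi_{ab}.
\end{equation*}
Any two of these vectors have inner product $\lambda$. Hence $N_\lambda(k,d)\geq k(d-k)$, which completes the proof of Theorem \ref{th:relative}.

For $\lambda=\frac13$ we may use both $f_b$ and $-f_b$, because $\lambda-(1-\lambda)=-\frac13$. Thus $N_{1/3}(k,d)\geq2k(d-k)$.

\subsection{Sixteen planes in $\R^4$}
Identify $\Lambda^2\R^4$ with the skew-symmetric $4\times4$ matrices, and split it into its self-dual and anti-self-dual parts. Both are three-dimensional. The unit Pl\"ucker vectors are exactly the vectors $(s+s')/\sqrt2$, where $s$ and $s'$ are unit vectors in the two parts.

Let $s$ and $s'$ each run through the vertices of a regular tetrahedron. We obtain sixteen planes. Their Pl\"ucker vectors have inner products $\frac12(1-\frac13)=\frac13$ or $\frac12(-\frac13-\frac13)=-\frac13$, so the planes are $\frac13$-equidistant.

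The projector onto a plane is minus the square of its skew-symmetric matrix. The matrices of $s$ and $s'$ commute and have scalar squares, so $p_V$ is bilinear in $(s,s')$. The vertices of a tetrahedron sum to zero, and hence the sixteen planes form a tight fusion frame.

Here $1+h(D-1)=1+3\cdot5=16$. The bound of Proposition \ref{prop:tight} is therefore attained, and the planes form a cubature of strength $4$. Since $\R^6$ contains at most sixteen equiangular lines \cite{vLS}, we also obtain $N(2,4)=16$.

\section{Modifications for complex subspaces}\label{sec:complex}

For subspaces of $\C^d$, let $\Ho$ be the real vector space of Hermitian matrices of trace zero, and replace symmetric operators with Hermitian ones throughout. Parts (a), (b) and (d) of Lemma \ref{lemma:induced} are unchanged. Part (c) holds with $h=d+1$, as computed in Appendix \ref{app:induced}. In the last expression of \eqref{eq:tj} one takes the real part.

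All remaining steps apply as written with the new value of $h$. The corresponding maxima therefore satisfy
\begin{equation*}
k(d-k)\leq N^{\C}_\lambda(k,d)\leq1+\frac{1+\lambda}{\lambda^2}\cdot\frac{2(d+1)}{d}\cdot k(d-k),\qquad 0<\lambda<1,
\end{equation*}
and $D\leq N^{\C}(k,d)\leq2(d+1)D$. For $d\geq16$, we have
\begin{equation*}
N^{\C}(k,d)\leq1+(d+1)(D-1),
\end{equation*}
and tight fusion frames obey this bound in every dimension. For $k=1$ it is the classical bound $d^2$.

\begin{thebibliography}{99}

\bibitem{BCN} C.~Bachoc, R.~Coulangeon, and G.~Nebe, \emph{Designs in Grassmannian spaces and lattices}, J. Algebraic Combin. \textbf{16} (2002), 5--19.

\bibitem{Balla} I.~Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem{BDKS} I.~Balla, F.~Dr\"axler, P.~Keevash, and B.~Sudakov, \emph{Equiangular lines and spherical codes in Euclidean space}, Invent. Math. \textbf{211} (2018), 179--212.

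\bibitem{BS} I.~Balla and B.~Sudakov, \emph{Equiangular subspaces in Euclidean spaces}, Discrete Comput. Geom. \textbf{61} (2019), 81--90.

\bibitem{Bukh} B.~Bukh, \emph{Bounds on equiangular lines and on related spherical codes}, SIAM J. Discrete Math. \textbf{30} (2016), 549--554.

\bibitem{dC} D.~de Caen, \emph{Large equiangular sets of lines in Euclidean space}, Electron. J. Combin. \textbf{7} (2000), R55.

\bibitem{Coleman} A.~J.~Coleman, \emph{Structure of fermion density matrices}, Rev. Modern Phys. \textbf{35} (1963), 668--686.

\bibitem{CHS} J.~H.~Conway, R.~H.~Hardin, and N.~J.~A.~Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. \textbf{5} (1996), 139--159.

\bibitem{GL} C.~Ge and S.~Liu, \emph{New bounds for equiangular lines and Balla's conjecture}, arXiv:2606.29392.

\bibitem{GY} A.~Glazyrin and W.-H.~Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

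\bibitem{JTYZZ} Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, and Y.~Zhao, \emph{Equiangular lines with a fixed angle}, Ann. of Math. (2) \textbf{194} (2021), 729--743.

\bibitem{LS} P.~W.~H.~Lemmens and J.~J.~Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{vLS} J.~H.~van Lint and J.~J.~Seidel, \emph{Equilateral point sets in elliptic geometry}, Indag. Math. \textbf{28} (1966), 335--348.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lemma:induced}}\label{app:induced}

\begin{proof}
(a) Let $x_1,\ldots,x_k$ be an orthonormal basis of $V$. For $M\in\Ho$,
\begin{equation*}
\langle Q_V,\widehat M\rangle=\langle\widehat M\omega_V,\omega_V\rangle=\sum_{\ell=1}^k\langle Mx_\ell,x_\ell\rangle=\langle P_V,M\rangle=\langle p_V,M\rangle .
\end{equation*}
Hence $\Phi(Q_V)=p_V$. Moreover, $p_Vx_\ell=(1-\frac kd)x_\ell$ for each $\ell$, so $\widehat{p_V}\,\omega_V=k(1-\frac kd)\omega_V=\kappa\,\omega_V$.

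\smallskip
(b) Let $\mu_1,\ldots,\mu_d$ be the eigenvalues of $M$. The eigenvalues of $\widehat M$ are the sums $\sum_{i\in S}\mu_i$ over all $k$-element sets $S$. Since $\sum_i\mu_i=0$, we have $\trace(\widehat M)=0$, which means $\Phi(I)=0$. Also $\sum_{i\neq j}\mu_i\mu_j=-\|M\|^2$, so that
\begin{equation*}
\|\widehat M\|^2=\binom{d-1}{k-1}\sum_i\mu_i^2+\binom{d-2}{k-2}\sum_{i\neq j}\mu_i\mu_j=\binom{d-2}{k-1}\|M\|^2 .
\end{equation*}
The last binomial coefficient equals $\kappa D/(d-1)$.

\smallskip
(c) On $\R^d\otimes\R^d$, define $F(x\otimes x')=x'\otimes x$ and $C(x\otimes x')=\langle x,x'\rangle\sum_ie_i\otimes e_i$, where $\{e_i\}_{i=1}^d$ is an orthonormal basis. We sum over the standard orthonormal basis of the symmetric matrices and subtract the contribution of $I/\sqrt d$. This gives
\begin{equation*}
\sum_aM_a\otimes M_a=\frac{F+C}{2}-\frac1dI,\qquad
\sum_aM_a^2=\Big(\frac{d+1}{2}-\frac1d\Big)I .
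\end{equation*}
View $\Lambda^k\R^d$ as the space of antisymmetric tensors. Then $\widehat M=\sum_\ell M^{(\ell)}$, where $M^{(\ell)}$ acts on the $\ell$-th factor. Therefore
\begin{equation*}
\widehat M^{\,2}=\sum_\ell(M^2)^{(\ell)}+\sum_{\ell\neq\ell'}M^{(\ell)}M^{(\ell')} .
\end{equation*}
On any two factors of an antisymmetric tensor, $F$ acts as $-1$ and $C$ acts as $0$. Consequently $\sum_a\widehat M_a^{\,2}$ is the scalar
\begin{equation*}
k\Big(\frac{d+1}{2}-\frac1d\Big)-k(k-1)\Big(\frac12+\frac1d\Big)=\kappa\,\frac{d+2}{2}.
\end{equation*}
In the complex case, $\sum_aM_a\otimes M_a=F-\frac1dI$ and $\sum_aM_a^2=(d-\frac1d)I$. The scalar then becomes
\begin{equation*}
k\Big(d-\frac1d\Big)-k(k-1)\Big(1+\frac1d\Big)=\kappa(d+1).
\end{equation*}

\smallskip
(d) The largest eigenvalue of $\widehat M$ is the sum of the $k$ largest eigenvalues of $M$. It equals $\langle p_W,M\rangle$, where $W$ is spanned by corresponding eigenvectors. For $R\succeq0$ we conclude that
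\begin{equation*}
\langle\Phi(R),M\rangle=\trace(R\widehat M)\leq\trace(R)\,\langle p_W,M\rangle\leq\sqrt\kappa\,\trace(R)\,\|M\| .
\end{equation*}
Choosing $M=\Phi(R)$ gives the bound on $\|\Phi(R)\|$.
\end{proof}

\end{document}
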